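\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\PGaU}{\mathrm{P\Gamma U}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Simple types of Hopf-Galois structures on solvable extensions]{Simple types of Hopf-Galois structures on solvable extensions: a short proof}
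\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsang classified the finite non-abelian simple groups whose holomorph has a solvable regular subgroup. We give a shorter proof. It rests on the observation that such a subgroup exists for every normal subgroup of an exact product of two solvable groups. The required products are written down using finite geometry, and this replaces all of the computer searches in the original proof.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All groups in this paper are finite. The \emph{holomorph} $\Hol(N)$ of a group $N$ consists of the permutations
\[ x\mapsto n\varphi(x)\qquad (n\in N,\ \varphi\in\Aut(N)) \]
of $N$. A group of permutations is \emph{regular} if any given point is carried to any given point by exactly one of its elements. When $\Hol(N)$ has a regular subgroup isomorphic to $G$, one calls $(G,N)$ a \emph{realizable} pair.

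\vspace{1.5mm}

This notion has two well-known interpretations. By \cite{GP,By96}, the pair $(G,N)$ is realizable precisely when a Galois extension with group $G$ carries a Hopf-Galois structure of type $N$. By \cite{GV}, it is realizable precisely when $N$ and $G$ are the additive and multiplicative groups of a skew brace.

\vspace{1.5mm}

In a realizable pair, nilpotency of $G$ forces $N$ to be solvable \cite{TQ}, but solvability of $G$ does not \cite{By15}. Indeed $N$ can then be non-abelian simple, and Tsang \cite[Theorems 1.2 and 1.3]{Ts} found exactly when this happens.

\begin{thm}[Tsang]\label{thm1}
Suppose that $(G,N)$ is realizable, with $G$ solvable and $N$ almost simple. Then, up to isomorphism, the socle of $N$ is among the groups
\begin{enumerate}[$(a)$]
\item $\PSL_3(3),\ \PSL_3(4),\ \PSL_3(8),\ \PSU_3(8),\ \PSU_4(2),\ \M_{11}$;
\item $\PSL_2(q)$ for a prime power $q\geq 4$.
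\end{enumerate}
\end{thm}

\begin{thm}[Tsang]\label{thm2}
A non-abelian simple group $N$ belongs to a realizable pair $(G,N)$ with $G$ solvable if and only if it is isomorphic to a group listed in Theorem \ref{thm1}.
\end{thm}

Theorem \ref{thm2} was extended to almost simple groups in \cite{Ts2}, and it has recently been applied in \cite{Damele} to construct simple skew braces. Our aim is to prove both theorems more simply.

\vspace{1.5mm}

A factorization $P=AB$ of a group into subgroups will be called \emph{solvable} if $A$ and $B$ are solvable, and \emph{exact} if $A\cap B=1$. Most of the work in \cite{Ts} goes into the existence half of Theorem \ref{thm2}. The main tool there, \cite[Proposition 2.7]{Ts}, asks for an exact solvable factorization of a group $P$ with $N\leq P\leq\Aut(N)$ such that, in addition, $AN=BN$ and $A$ splits over $A\cap N$. For $\PSL_2(q)$ this leads to three cases according to $q$ modulo $4$. All six groups in $(a)$ are treated with \textsc{Magma}. For $\PSU_3(8)$ the extra conditions cannot be met (see \cite[Section 2]{Ts2}), and a further search is made for $G$ and for a suitable pair of homomorphisms $G\to\Aut(N)$.

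\vspace{1.5mm}

We make two changes. First, both extra conditions can be dropped, and the proof of the criterion then takes a few lines (Proposition \ref{exact}). Second, we construct the factorizations by hand. In particular, $\PSL_3(4)$, $\PSL_3(8)$ and $\PSU_3(8)$ are all settled by the polynomial $T^{q+1}+T+1$ over $\F_2$.

\vspace{1.5mm}

The factorizations themselves are not new. Their shapes can be found in the computer-assisted classifications of Li and Xia \cite[Chapter 4]{LX} and of Burness and Li \cite{BL}, and the former guided our choice of subgroups. The flag-regular group of the plane of order $8$ is classical; see \cite{Higman}. None of these results is assumed in the existence proof. For Theorem \ref{thm1} we shorten the reduction of \cite{Ts}, and then quote the same theorem of Kazarin and Li--Xia as is quoted there. That theorem depends on the Classification of Finite Simple Groups.

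\section{Preliminaries}

For a normal subgroup $N$ of a group $P$, consider the subgroup
\[ D(P,N)=\{(a,b)\in P\times P: aN=bN\} \]
of $P\times P$. It acts on the set $N$ by
\begin{equation}\label{action}
(a,b)\cdot x=axb^{-1}=(ab^{-1})(bxb^{-1}).
\end{equation}
The last expression shows that it acts through elements of $\Hol(N)$. Both halves of Theorem \ref{thm2} come from this action.

\begin{prop}\label{exact}
Let $N$ be a normal subgroup of a group $P$ which has an exact solvable factorization $P=AB$. Then $(G,N)$ is realizable for the solvable group $G=(A\times B)\cap D(P,N)$.
\end{prop}

\begin{proof}
Every element of $P$ equals $ab^{-1}$ for a unique $(a,b)\in A\times B$, and it lies in $N$ if and only if $(a,b)\in G$. So $g\mapsto g\cdot 1$ is a bijection from $G$ to $N$. Hence (\ref{action}) embeds $G$ in $\Hol(N)$ as a regular subgroup.
\end{proof}

\begin{remark}
The case $N=P$ is well known; see \cite{BC}, \cite[Remark 7.2]{By15} and \cite{SV}. The general case amounts to noticing that a normal subgroup of $P$ is a left ideal of the resulting skew brace on $P$. Such substructures were studied by Childs \cite{Childs} in connection with the Galois correspondence.
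\end{remark}

In the other direction we need the following form of \cite[Corollary 2.2]{Ts}.

\begin{prop}\label{necessary}
Let $N$ have trivial center, and identify $N$ with $\Inn(N)$. If $(G,N)$ is realizable with $G$ solvable, then some group $P$ with $N\leq P\leq\Aut(N)$ has a solvable factorization.
\end{prop}

\begin{proof}
The permutation $x\mapsto n\varphi(x)$ is induced by exactly one element of $D(\Aut(N),N)$, namely $(n\varphi,\varphi)$. We may therefore regard $G$ as a subgroup of $D(\Aut(N),N)$ acting regularly by (\ref{action}). Its two projections $A$ and $B$ are solvable and satisfy $AN=BN$. Call this group $P$. Since $N=G\cdot 1\subseteq AB$, we get $P=AN\subseteq AB\subseteq P$.
\end{proof}

We shall find exact solvable factorizations by means of two elementary facts.
\begin{itemize}
\item If $P$ acts on a set, $H$ is a point stabilizer, and $A\leq P$ is transitive, then $P=AH$. This factorization is exact if $A$ acts regularly.
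\item A subgroup of $\PGaL_n(q)$ which fixes a complete flag of subspaces is solvable. Indeed, in a suitable basis it lies in the extension of the projective triangular group by $\Aut(\F_q)$.
\end{itemize}
For two of our groups the stabilizer $H$ is insolvable, and we shrink it as follows.

\begin{prop}\label{five}
Let $P=AH$ be a factorization with $A$ solvable and $|A\cap H|=6$. Let $\pi:H\to S_5$ be a homomorphism with solvable kernel, and suppose that $\pi(A\cap H)$ contains a transposition and a $3$-cycle. Then $P$ has an exact solvable factorization.
\end{prop}

\begin{proof}
Put $K=A\cap H$. Then $\pi(K)$ has order $6$, so $\pi$ is injective on $K$. The involutions of $\pi(K)$ are conjugate, so each non-identity element of $\pi(K)$ is a transposition or a $3$-cycle. In the subgroup $F=\AGL_1(5)$ of order $20$ in $S_5$, only the identity fixes two points. Thus $\pi(K)\cap F=1$, and $S_5=\pi(K)F$ by counting. The solvable group $B=\pi^{-1}(F)$ now satisfies $H=KB$ and $K\cap B=1$. Therefore $P=AKB=AB$ and $A\cap B=K\cap B=1$.
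\end{proof}

By \emph{points} and \emph{lines} of a vector space we mean its subspaces of dimension one and two. When $\F_{q^n}$ is viewed as a vector space over $\F_q$, its points may be identified with the elements of the \emph{Singer group} $\F_{q^n}^\times/\F_q^\times$. Acting by multiplication, this cyclic group is thus a subgroup of $\PGL_n(q)$ which is regular on points. For $n=3$, the kernel of the trace map is the line
\[ \ell_q=\{x\in\F_{q^3}: x+x^q+x^{q^2}=0\}, \]
and it is invariant under $\Aut(\F_{q^3})$.

\begin{prop}\label{cycles}
The automorphism $\phi:x\mapsto x^2$ permutes the five points of $\ell_4$ in cycles of lengths $2$ and $3$, and the nine points of $\ell_8$ in a single cycle.
\end{prop}

\begin{proof}
Let $q\in\{4,8\}$. The map $\langle x\rangle\mapsto x^{q-1}$ is well defined and injective on points, and it commutes with squaring. Dividing the equation of $\ell_q$ by $x$, we see that it takes the $q+1$ points of $\ell_q$ onto the roots of $T^{q+1}+T+1$. So the cycle lengths are the degrees of the irreducible factors of this polynomial over $\F_2$. For $q=4$ we have
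\[ T^5+T+1=(T^2+T+1)(T^3+T^2+1). \]
For $q=8$ the roots lie in $\F_{2^9}$. A root $t\in\F_8$ would satisfy $t^2+t+1=0$, which is impossible in $\F_8$. Hence every root has degree $9$ over $\F_2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We quote the following part of \cite[Proposition 4.1]{LX}, which sharpens a theorem of Kazarin \cite{Kazarin}. (Li and Xia used \textsc{Magma}. The appendix shows that this too can be avoided.)

\begin{thm}[Kazarin, Li--Xia]\label{KLX}
If an almost simple group is a product of two solvable subgroups, then its socle is isomorphic to a group listed in Theorem \ref{thm1}.
\end{thm}

Let $(G,N)$ be as in Theorem \ref{thm1}, let $S$ be the socle of $N$, and take $P$ from Proposition \ref{necessary}. As $S$ is characteristic in $N$, both $S$ and $C_P(S)$ are normal in $P$. Since $C_P(S)\cap N=1$, the group $C_P(S)$ centralizes $N$, and it is therefore trivial because $P\leq\Aut(N)$. So $P$ is almost simple with socle $S$, and Theorem \ref{KLX} applies. \qed

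\section{Proof of Theorem \ref{thm2}}

The ``only if'' part is a special case of Theorem \ref{thm1}. For the ``if'' part, Proposition \ref{exact} reduces us to embedding each listed group $N$ as a normal subgroup in a group $P$ with an exact solvable factorization $P=AB$. We do this in four steps, as summarized below.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
 & N & P & |A| & |B|\\ \hline
(1) & \PSL_2(q) & \PGL_2(q) & q+1 & q(q-1)\\
 & \PSL_3(3) & \PGL_3(3) & 13 & 432\\
 & \M_{11} & \M_{11} & 55 & 144\\ \hline
(2) & \PSL_3(4) & \PGaL_3(4) & 21\cdot 6 & 960\\
 & \PSL_3(8) & \PGaL_3(8) & 73\cdot 9 & 75264\\ \hline
(3) & \PSU_3(8) & \PGaU_3(8) & 57\cdot 9 & 193536\\ \hline
(4) & \PSU_4(2) & \PGaU_4(2) & 27\cdot 6 & 320
\end{array}
\]
Here $\PGaU_n(q)$ is defined by a non-degenerate hermitian form $h$ in dimension $n$ over $\F_{q^2}$. It is the image in $\PGaL_n(q^2)$ of the group of semilinear bijections $g$ with $h(gx,gy)=\sigma(h(x,y))$ for all $x,y$, where $\sigma$ is the field automorphism attached to $g$. In every row $N$ is normal in $P$.

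\begin{proof}[Proof of $(1)$]
In $\PGL_n(q)$, let $A$ be the Singer group and let $B\simeq\AGL_{n-1}(q)$ be the stabilizer of a point. This gives an exact factorization, which is solvable when $n=2$ and when $(n,q)=(3,3)$.

The group $\M_{11}\leq S_{11}$ has order $11\cdot 720$. The normalizer $A$ of a Sylow $11$-subgroup lies in $\AGL_1(11)$, so $|A|=11d$ with $d\mid 10$. Sylow's theorem gives $720/d\equiv 1\pmod{11}$, whence $d=5$. An element of $A$ which stabilizes a $2$-subset has odd order, so it fixes both members and is trivial. Thus the solvable group $A$ is regular on the $55$ subsets of size $2$. The stabilizer $B$ of one of them in $\M_{11}$ has order $2^4\cdot 3^2$, and is solvable by Burnside's theorem.
\end{proof}

\begin{proof}[Proof of $(2)$]
Let $q\in\{4,8\}$ and let $P=\PGaL_3(q)$ act on the points and lines of $\F_{q^3}$. Let $C$ be the Singer group and put $A=C\rtimes\langle\phi\rangle$, where $\phi:x\mapsto x^2$ has order $6$ for $q=4$ and order $9$ for $q=8$. Every line is the kernel of $x\mapsto\Tr_{\F_{q^3}/\F_q}(cx)$ for some $c\neq 0$, unique modulo $\F_q^\times$. So $C$ is regular on lines, and the stabilizer of $\ell_q$ in the solvable group $A$ is $\langle\phi\rangle$.

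If $q=8$, then $\langle\phi\rangle$ is regular on the points of $\ell_8$ by Proposition \ref{cycles}. Hence $A$ is regular on complete flags, and we take $B$ to be the stabilizer of a flag.

If $q=4$, let $H$ be the stabilizer of $\ell_4$ in $P$, and let $\pi:H\to S_5$ be its action on the points of $\ell_4$. Then $P=AH$ and $A\cap H=\langle\phi\rangle$. The kernel of $\pi$ fixes a complete flag and so is solvable. By Proposition \ref{cycles}, $\pi(\phi^3)$ is a transposition and $\pi(\phi^2)$ is a $3$-cycle. Now apply Proposition \ref{five}.
\end{proof}

\begin{proof}[Proof of $(3)$]
View $V=\F_{2^{18}}$ as a $3$-dimensional space over $\F_{64}$. The involution $y\mapsto y^{512}$ of $V$ restricts to $y\mapsto y^8$ on $\F_{64}$, so
\[ h(x,y)=\Tr_{V/\F_{64}}(xy^{512}) \]
is a non-degenerate hermitian form. The norm $z=x^{513}$ of $x$ lies in $\F_{512}$, and
\[ h(x,x)=z+z^{64}+z^{4096}=z+z^{64}+z^{8}. \]
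Thus the isotropic points of $V$ are the preimages of the nine points of $\ell_8$ under the surjective homomorphism
\[ \nu:V^\times/\F_{64}^\times\longrightarrow\F_{512}^\times/\F_8^\times \]
induced by the norm. They form nine cosets of $C=\ker\nu$, a cyclic group of order $4161/73=57$.

The norm maps $\F_{64}^\times$ onto $\F_8^\times$, so each element of $C$ is represented by some $u$ with $u^{513}=1$. Multiplication by $u$ preserves $h$, and hence $C$ lies in $P=\PGaU_3(8)$. The automorphism $\psi:x\mapsto x^4$ of $V$ satisfies $h(\psi x,\psi y)=h(x,y)^4$. It defines an element of order $9$ in $P$ which normalizes $C$. As $\nu\psi=\phi^2\nu$, Proposition \ref{cycles} shows that $\psi$ permutes the nine cosets in a single cycle. Therefore the solvable group $A=C\rtimes\langle\psi\rangle$ is regular on the $57\cdot 9$ isotropic points. The stabilizer $B$ in $P$ of an isotropic point $p$ fixes the complete flag $p\subset p^\perp$, so it is solvable too.
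\end{proof}

\begin{proof}[Proof of $(4)$]
Give $\F_4^4$ its standard basis $e_1,\dots,e_4$ and the hermitian form $h(x,y)=\sum_i x_iy_i^2$. A vector is isotropic exactly when its support has even size.

A totally isotropic line contains a non-zero vector $u$ with $u_4=0$, and the support of $u$ is a pair $\{i,j\}\subset\{1,2,3\}$. It also contains a non-zero vector $v$ with $v_i=0$, and $h(u,v)=0$ gives $v_j=0$. It follows that the totally isotropic lines are the $27$ lines
\[ \langle e_i+\alpha e_j,\ e_k+\beta e_4\rangle, \]
where $\alpha,\beta\in\F_4^\times$ and $(i,j,k)$ is a cyclic shift of $(1,2,3)$.

The invertible diagonal matrices give an abelian subgroup of order $27$ in $P=\PGaU_4(2)$. It is normalized by the cyclic shift of $e_1,e_2,e_3$ and by the coordinatewise squaring map $\tau$, and these two maps commute. Adjoining them, we get a solvable group $A$ of order $27\cdot 6$. It is transitive on the $27$ lines, because the diagonal matrices change $(\alpha,\beta)$ arbitrarily and the shift rotates $(i,j,k)$. So if $H$ is the stabilizer in $P$ of the line
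\[ \ell=\{(x,x,y,y):x,y\in\F_4\}, \]
then $P=AH$ and $|A\cap H|=6$.

Let $\pi:H\to S_5$ be the action on the points of $\ell$. Its kernel is solvable, since it fixes the complete flag $p\subset\ell\subset p^\perp$ for any point $p$ of $\ell$. Label the points of $\ell$ by $t=x/y\in\F_4\cup\{\infty\}$, and let $\omega$ generate $\F_4^\times$. The elements $\mathrm{diag}(\omega,\omega,1,1)$ and $\tau$ of $A\cap H$ act as the $3$-cycle $t\mapsto\omega t$ and the transposition $t\mapsto t^2$. Proposition \ref{five} applies again.
\end{proof}

Every listed group has now been covered, and Theorem \ref{thm2} follows.

\section{Appendix: Three groups on Kazarin's list}

This appendix is not needed by a reader who accepts Theorem \ref{KLX} as published. It deduces that theorem from Kazarin's without a computer.

\vspace{1.5mm}

Kazarin \cite{Kazarin} proved that a non-abelian composition factor of a product of two solvable groups is one of
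\[ \PSL_2(q),\quad \PSL_3(q)\mbox{ with }q\leq 8,\quad \PSL_4(2),\quad \mathrm{PSp}_4(3),\quad \PSU_3(8),\quad \M_{11}. \]
We have $\PSL_3(2)\simeq\PSL_2(7)$, $\mathrm{PSp}_4(3)\simeq\PSU_4(2)$ and $\PSL_4(2)\simeq A_8$. So let $P=AB$ be a solvable factorization of an almost simple group with socle $S$. We must rule out $S=A_8$, $\PSL_3(5)$ and $\PSL_3(7)$.

\vspace{1.5mm}

Suppose that $S=A_8$, so that $P\leq S_8$. A solvable subgroup of $S_8$ containing a $5$-cycle or a $7$-cycle is primitive on the orbit containing the support of that cycle. It therefore acts on this orbit as an affine group of degree $5$, $7$ or $8$. We may assume that $5$ divides $|A|$. The degree for $A$ must then be $5$, so $A\leq\AGL_1(5)\times S_3$. This group has order $120$ and contains odd permutations, whence $[P:A]\geq 336$. Also $7$ must divide $|B|$, so $B$ lies in $\AGL_1(7)$ or $\AGL_3(2)$. Proper subgroups of $\mathrm{GL}_3(2)$ have order at most $24$, so $|B|\leq 8\cdot 24<[P:A]$, a contradiction.

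\vspace{1.5mm}

Suppose that $S=\PSL_3(p)$ with $p=5$ or $7$, and put $r=31$ or $19$ respectively. Then $|\Out(S)|=2$ or $6$. By \cite{Atlas}, a maximal subgroup of $S$ has order $3r$ if its order is divisible by $r$, and it stabilizes a point or a line if its order is divisible by $p^3$. We may assume that $r$ divides $|A|$. Then $|A\cap S|$ divides $3r$, and $|A|$ divides $186$ or $342$ respectively. Hence $p^3$ divides $|B\cap S|$, and $B\cap S$ stabilizes a point or a line. It acts on the incident lines or points as a solvable subgroup of $\PGL_2(p)$ of order divisible by $p$. Two distinct subgroups of order $p$ would generate $\PSL_2(p)$, so this action has a fixed point. That is, $B\cap S$ fixes a flag.

The number of flags, $186$ or $456$, therefore divides $[S:B\cap S]$, which divides $[P:B]=[A:A\cap B]$. This forces $p=5$ and $|A|=186$, with $B\cap S$ the full stabilizer of a flag in $S$. Now $P$ permutes the flags, the elements outside $S$ acting as dualities, and $B$ fixes the unique flag fixed by $B\cap S$. So $A$ is transitive, hence regular, on the $186$ flags. An involution of $A$ lies outside $S$, and is thus the polarity of a non-degenerate symmetric form on $\F_5^3$. Such a form has an isotropic point $x$, and the involution fixes the flag $x\subset x^\perp$. This contradicts regularity.

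\end{document}
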